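# Hidden modes under unknown inputs: exact identifiability and the optimal error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear Gaussian system is in one of finitely many modes and is driven by an unknown input of unrestricted size. We determine when the mode can be identified, how fast, and by which filter. When the input may be any causal feedback, the optimal error exponent is the value of one convex program whose size does not depend on the horizon. A recursive filter comes arbitrarily close to this exponent, and identifiability is decided by a linear matrix inequality. For inputs independent of the noise, we obtain a spectral formula for the exponent. We also characterize exactly when the state and input can be estimated, whether or not the mode can.

## 1. The problem and previous work

In mode $i\in\{1,\dots,N\}$ the system is
$$x_{k+1}=A_ix_k+G_id_k+B_iw_k,\qquad y_k=C_ix_k+H_id_k+D_iv_k. \tag{1}$$
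Here $x_k\in\mathbb R^{n_i}$, $y_k\in\mathbb R^l$, the noises $\xi_k=(w_k,v_k)$ are independent standard normal vectors in $\mathbb R^{r_i}$, and $D_i$ is invertible. Only $y$ is observed. This is the time-invariant model of the source paper by Yong, Zhu and Frazzoli [YZF], with known input zero.

A *strategy* is a joint law of $(x_0,d,\xi)$. We consider two classes, with no bounds or moment conditions on $x_0$ or $d$.

* **Feedback:** $\xi_k$ is independent of $\mathcal F_k=\sigma(x_0,d_0,\dots,d_k,\xi_0,\dots,\xi_{k-1})$. This includes any nonlinear, randomized driver or attacker who sees the state and past outputs.
* **Open loop:** $(x_0,d)$ is independent of $\xi$. This includes all deterministic inputs and corresponds to the setting of [YZF].

For either class, the minimax error is
$$\mathcal R_T=\inf_{\hat\imath}\ \max_i\ \sup_{\text{strategies in mode }i}\mathbb P\big(\hat\imath(y_0,\dots,y_{T-1})\ne i\big).$$

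**Previous results.**

* Without unknown inputs, Baram and Sandell (1978) proved consistency of Kalman filter banks. The Chernoff exponent for two stationary Gaussian processes is classical.
* With unknown inputs, [YZF] and its 2018 sequel on attacks state sufficient conditions involving divergences that depend on the unknown input. [YZF] makes these checkable when the input eventually vanishes. Khajenejad and Yong (2019) give sufficient conditions under bounded noise.
* Exact criteria are known without noise (Babaali–Egerstedt 2004; Vu–Liberzon 2008) and for state estimation under sparse sensor attacks (Fawzi–Tabuada–Diggavi 2014; Mishra et al. 2017; Nakahira–Mo 2018).
* Bai, Pasqualetti and Gupta (2017) quantify the stealth of attacks relative to one fully specified nominal law.
* Brandão, Harrow, Lee and Peres (2014) find exponents against adaptive adversaries without hidden dynamics. Goldenshluger, Juditsky and Nemirovski (2015) obtain near-optimal tests for convex sets of Gaussian means with a common covariance.

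I know of no earlier exact identifiability criterion, optimal exponent or exponent-optimal filter for (1). References are from memory. The proofs borrow Willems's dissipation inequalities, Whittle's risk-sensitive certainty equivalence, the exponential-moment detectors of Goldenshluger et al., and standard geometric control. Gaussian least favourable priors go back to Lehmann and Stein.

## 2. Results

Choosing the mode that wins all its pairwise tests reduces $N$ modes to two, at the cost of a factor $N-1$ in the error. We therefore mostly discuss modes 1 and 2. Write $M[z]=z^*Mz$. An unsubscripted $C$ denotes a constant.

A *move* of mode $i$ is any vector $z=(x,d,\xi)$. Its successor $x_+$ and output $y$ are given by (1). A *trajectory* is a sequence of consecutive moves. A pair of moves or trajectories, one for each mode, is *matched* if the outputs agree. For pairs we write $x=(x^1,x^2)$, and so on.

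Let $\mathcal V$ be the subspace of pairs of states from which an infinite noise-free matched trajectory starts. Let $\mathcal V_i$ be the subspace of states of mode $i$ from which an infinite noise-free trajectory with zero output starts.

### Feedback inputs

There is a matrix $F_i$ with $(A_i+G_iF_i)\mathcal V_i\subset\mathcal V_i$ and $(C_i+H_iF_i)\mathcal V_i=0$. Substitute $d=F_ix+d'$ and take the quotient by $\mathcal V_i$. This preserves controllability and the set of output laws under feedback strategies. **In Theorem 1 and its proof, this reduction has been made, so $\mathcal V_i=0$.**

Consider weights $s_1,s_2>0$ with $s_1+s_2=1$, and symmetric matrices $\Lambda_1,\Lambda_2,\Pi$ with $\Pi\mathcal V=0$. Put $\|\xi\|_s^2=s_1|\xi^1|^2+s_2|\xi^2|^2$. Impose the linear matrix inequalities
$$
\begin{aligned}
M_i[z]&:=\Lambda_i[x_+,y]-\Lambda_i[x,0]+s_i|\xi|^2\ge0&&\text{for all moves of mode }i,&&\text{(L1)}\\
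M_0[z]&:=\Pi[x_+]-\Pi[x]+\|\xi\|_s^2\ge0&&\text{for all matched moves},&&\text{(L2)}\\
\Theta[x,y]&:=\Pi[x]-\Lambda_1[x^1,y]-\Lambda_2[x^2,y]\ge0&&\text{for all }x,y.&&\text{(L3)}
\end{aligned}
$$
With $\Omega_i=\operatorname{diag}(B_i,D_i)$, define
$$E_{12}=\sup(\gamma_1+\gamma_2),\qquad \gamma_i=\frac{s_i}{2}\log\det\big(I+s_i^{-1}\Omega_i^\top\Lambda_i\Omega_i\big). \tag{2}$$
The objective is jointly concave in $(s,\Lambda,\Pi)$.

**Theorem 1 (main theorem).** Suppose each $(A_i,[G_i\ B_i])$ is controllable, as it is whenever the process noise is nondegenerate. Put $E=\min_{i\ne j}E_{ij}$. For feedback strategies,
$$\lim_{T\to\infty}-\frac1T\log\mathcal R_T=E<\infty .$$
Moreover, for each pair of modes and each $\varepsilon>0$:

1. A recursive test has error at most $Ce^{-(E_{12}-\varepsilon)T}$ under every strategy. It consists of a time-invariant linear observer of order $n_1+n_2$, two scalar accumulators and a buffer of fixed length.
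2. There are two finite-order, time-invariant linear Gaussian strategies, one per mode, against which every test has maximal error at least $e^{-(E_{12}+\varepsilon)T}$ for large $T$.
3. $E_{12}>0$ if and only if (L1)–(L3), with $s_1=s_2=\frac12$, have a solution with $\sum_i\operatorname{tr}(\Omega_i^\top\Lambda_i\Omega_i)>0$.

No stability or detectability is assumed.

### Open-loop inputs

Given linear models $y=\Gamma_iu+L_i\xi$ with $L_i$ onto, let
$$q_i[y]=\min\{|\xi|^2:\ y=\Gamma_iu+L_i\xi\text{ for some }u\}.$$
For Hermitian $W$, put $W_1=W$ and $W_2=-W$, and define
$$g_s=\max_{-s_1q_1\preceq W\preceq s_2q_2}\ \sum_i s_i\log\det\big(I+s_i^{-1}L_i^*W_iL_i\big). \tag{3}$$
Let $c_T=\frac12\sup_sg_s$ for the stacked first $T$ outputs, with $u=(x_0,d_0,\dots,d_{T-1})$. Let $g_s(\omega)$ be (3) for the transfer matrices from $d$ and $\xi$ to $y$, evaluated at $e^{\mathrm i\omega}$.

**Theorem 2.** For two modes, open-loop strategies and every $T$,
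$$\tfrac1{240}\,e^{-c_T-16\sqrt{c_T}}\le\mathcal R_T\le e^{-c_T}. \tag{4}$$
This also holds for time-varying matrices, and hence for any two prescribed switching sequences. In the time-invariant case, if $A_1,A_2$ have spectral radius at most 1, then
$$\lim_{T\to\infty}-\frac1T\log\mathcal R_T=\sup_s\frac1{4\pi}\int_{-\pi}^{\pi}g_s(\omega)\,d\omega. \tag{5}$$

### What can be estimated

The next two theorems hold for either class of strategies, with no assumptions beyond (1).

**Theorem 3.** For each pair of modes, exactly one of the following holds.

* (a) $\mathcal R_T$ decays exponentially.
* (b) For every $\varepsilon>0$ there are strategies, one per mode, whose laws of the *entire infinite output sequence* are within $\varepsilon$ in total variation.

Call the pair *distinguishable* in case (a). In case (b), no estimator is consistent, even without a requirement of uniformity over strategies. Thus Theorem 1(3) decides whether any consistent mode estimator exists against feedback inputs.

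Now let $\zeta_k=J_i(x_k,d_k)$, where the $J_i$ are linear maps into a common space. For example, $\zeta$ may be the state, the input or both. Call $\zeta$ *estimable* if some estimator $\hat\zeta_k$, using outputs up to a fixed lag after $k$, satisfies
$$\lim_{M\to\infty}\ \sup_{\text{modes, strategies}}\ \limsup_{k\to\infty}\mathbb P(|\hat\zeta_k-\zeta_k|>M)=0 .$$
Call a pair of modes *compatible* if $\zeta^1_k-\zeta^2_k\to0$ along every infinite noise-free matched trajectory.

**Theorem 4.** The target $\zeta$ is estimable if and only if every pair $(i,j)$, including $i=j$, is distinguishable or compatible.

In particular, mode, state and input can be estimated simultaneously exactly when distinct modes are distinguishable and, in each mode, zero noise and zero output force $(x_k,d_k)\to0$.

### The likelihood rule of [YZF] can fail

Take $A_i=G_i=C_i=0$ and $B_i=1$, with outputs
$$\text{mode 1: }y=(d+\sqrt2\,v^{(1)},\ 3v^{(2)}),\qquad \text{mode 2: }y=(v^{(1)},\ d+3v^{(2)}).$$
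The choice $\Lambda_1[y]=-\Lambda_2[y]=\frac14(y^{(1)})^2$ satisfies Theorem 1(3), so the modes are distinguishable.

The static rule of [YZF] scores mode 1 by the $N(0,9)$ density of $y^{(2)}$, and mode 2 by the $N(0,1)$ density of $y^{(1)}$. In mode 1 with $d=0$, its log odds for mode 2 have independent, identically distributed increments of mean $\frac12(\log9-1)>0$. It converges almost surely to the wrong mode. The two densities concern different residuals, so their expected log ratio is not a Kullback–Leibler divergence, as the consistency proof there requires.

## 3. Preliminaries

Put $n=n_1+n_2+1$. The pairs of states admitting $t$ noise-free matched moves form a decreasing chain of subspaces, each determined by its predecessor. The chain therefore equals $\mathcal V$ for $t\ge n$. Choosing inputs on a basis gives a linear map $F$ such that, for $x\in\mathcal V$, the move $(x,Fx,0)$ is matched and has its successor in $\mathcal V$.

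Let $x^\perp$ be the component of $x$ orthogonal to $\mathcal V$. In finite dimensions, a linear map that vanishes on the kernel of another is bounded in norm by a multiple of it. Hence
$$|x_0^\perp|^2\le C\sum_{t<n}|\xi_t|^2\quad\text{on matched trajectories}. \tag{6}$$
If $\mathcal V_i=0$, the same bound holds for $|x_0|^2$ on zero-output trajectories of mode $i$.

We use two elementary facts repeatedly.

**Gaussian bound.** Let $f$ be a quadratic polynomial with Hessian $M$, where $I+M/s\succ0$. If $f(\xi)+\frac s2|\xi|^2\ge0$ for all $\xi$, completing the square gives, for standard normal $\xi$,
$$\mathbb E e^{-f(\xi)/s}\le\det(I+M/s)^{-1/2}. \tag{7}$$

**Threshold rule.** Suppose two statistics satisfy $\phi_1+\phi_2\le0$, and $\mathbb Ee^{-\phi_i/s_i}\le e^{-b_i/s_i}$ under every strategy of mode $i$. Choose mode 1 exactly when $\phi_1\ge s_2b_1-s_1b_2$. By Markov's inequality, both error probabilities are at most $e^{-b_1-b_2}$.

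## 4. Proof of Theorem 1: the filter

Fix a feasible point of (2) with $\gamma=\gamma_1+\gamma_2>0$. If there is none, the upper bound is trivial. We construct two scores that cannot both be large, such that the true mode's score drifts upward at rate at least $\gamma_i$ whatever the input does.

### Step 1. Boundary inequalities

For each $\lambda>1$ and all sufficiently large $m$,
$$\Pi[x_0]\le\lambda\sum_{t<m}\|\xi_t\|_s^2\quad\text{on matched trajectories}, \tag{8}$$
$$-\Lambda_i[x_m,0]\le\lambda s_i\sum_{t<m}|\xi_t|^2\quad\text{on zero-output trajectories of mode }i. \tag{9}$$

Indeed, among $\lfloor m/n\rfloor$ disjoint blocks of length $n$, one carries at most a fraction $1/\lfloor m/n\rfloor$ of the noise energy. Let it start at $k$. By (6), $|\Pi[x_k]|$, respectively $|\Lambda_i[x_k,0]|$, is at most $C/m$ times the total energy. Summing (L2) over $[0,k)$ gives (8). Summing (L1) over $[k,m)$ gives (9).

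### Step 2. A Riccati equation

Let $\Pi_m[x]$ be the minimum of $\sum_{t<m}\|\xi_t\|_s^2$ over matched trajectories from $x$. These positive semidefinite forms increase with $m$. They are bounded, because both states can be steered to zero while $v$ is used to match the outputs. Let $\Pi_\infty$ be their limit.

For $m\ge n$ their kernel is $\mathcal V$, so $\Pi_m\succeq(1-o(1))\Pi_\infty$. We can therefore pass to the limit in the dynamic programming recursion:
$$\Pi_\infty[x]=\min_{\text{matched moves from }x}\big(\|\xi\|_s^2+\Pi_\infty[x_+]\big). \tag{10}$$
By (8), $\Pi\preceq\Pi_\infty$. Replacing $\Pi$ by $\Pi_\infty$ thus preserves feasibility and the objective. Make this replacement, and then fix $\lambda>1$ and $m$ satisfying (8) and (9).

Given $\hat x$, let $\bar z$ be the least-norm minimizer in (10) from $\hat x$. It is linear in $\hat x$. Denote its noise, successor and output by $\bar\xi,\bar x_+,\bar y$.

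The form $M_0$ is nonnegative on matched moves and vanishes at $\bar z$. Its derivative at $\bar z$ therefore vanishes on matched moves, and so is a linear function of $y^1-y^2$. Consequently there are vectors $\mu_1=-\mu_2$, linear in $\hat x$, such that every move of mode $i$ satisfies
$$(\Pi\hat x)^i\cdot x=(\Pi\bar x_+)^i\cdot x_++s_i\bar\xi^i\cdot\xi+\mu_i\cdot y. \tag{11}$$

### Step 3. The recursion

Since $\Theta\succeq0$, there is a matrix $K$ such that $Ke$ minimizes $\Theta[\,\cdot\,,e]$. For $k\ge m$, compute $\bar z$ and $\mu_i$ from $\hat x_k$, and set
$$
\begin{aligned}
e&=y_k-\bar y,\qquad \hat x_{k+1}=\bar x_++Ke,\\
\kappa_{i,k+1}&=\kappa_{i,k}-\tfrac{s_i}2|\bar\xi^i|^2+(\Pi\bar x_+)^i\cdot(Ke)^i+\mu_i\cdot e+\tfrac12\Lambda_i[(Ke)^i,e].
\end{aligned}\tag{12}
$$
To initialize, minimize $\Pi[x_m]+\lambda\sum_{t<m}\|\xi_t\|_s^2$ over pairs of trajectories that both produce the observed $y_0,\dots,y_{m-1}$. Let $\hat x_m$ and $\xi^*$ be the terminal state and noise of the least-norm minimizer. Put $\kappa_{i,m}=-\frac\lambda2s_i\sum_{t<m}|\xi^{*i}_t|^2$.

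Define the scores
$$V_{i,k}(x)=\kappa_{i,k}+(\Pi\hat x_k)^i\cdot(x-\hat x_k^i)+\tfrac12\Lambda_i[x-\hat x_k^i,0],$$
and put $\delta_k=\kappa_{1,k}+\kappa_{2,k}-\frac12\Pi[\hat x_k]$. Expanding gives
$$V_{1,k}(x^1)+V_{2,k}(x^2)=\tfrac12\Pi[x]-\tfrac12\Theta[x-\hat x_k,0]+\delta_k.$$

We claim that $V_{i,k+1}$ equals
$$U_i(x)=\kappa_{i,k}-\tfrac{s_i}2|\bar\xi^i|^2+(\Pi\bar x_+)^i\cdot(x-\bar x_+^i)+\mu_i\cdot e+\tfrac12\Lambda_i[x-\bar x^i_+,e].$$
By (10),
$$U_1(x^1)+U_2(x^2)=\tfrac12\Pi[x]-\tfrac12\Theta[x-\bar x_+,e]+\delta_k .$$
The $\Theta$ term has zero gradient at $\hat x_{k+1}$. Hence $U_i$ and $V_{i,k+1}$ have the same value, gradient and Hessian at $\hat x^i_{k+1}$, proving the claim.

Evaluating the last display at $\hat x_{k+1}$ also gives $\delta_{k+1}\le\delta_k$. Since $\delta_m\le0$, for every data sequence and every $x$,
$$V_{1,k}(x^1)+V_{2,k}(x^2)\le\tfrac12\Pi[x]. \tag{13}$$

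### Step 4. The true mode's score

Suppose mode $i$ is true, with moves $z_k$. Using $V_{i,k+1}=U_i$ and applying (11) to the move $z_k-\bar z^i$, we get
$$\Delta_k:=V_{i,k+1}(x_{k+1})-V_{i,k}(x_k)=\tfrac12M_i[z_k-\bar z^i]-\tfrac{s_i}2|\xi_k|^2 .$$
Given $\mathcal F_k$, this is a quadratic polynomial in $\xi_k$ with Hessian $\Omega_i^\top\Lambda_i\Omega_i$. By (L1) and (7),
$$\mathbb E\big[e^{-\Delta_k/s_i}\mid\mathcal F_k\big]\le e^{-\gamma_i/s_i}. \tag{14}$$
This holds regardless of the values of $x_k$ and $d_k$.

On $[0,m)$, the true trajectory differs from the mode-$i$ initializing trajectory by a zero-output trajectory. Denote its terminal state and noise by $x'_m,\xi'$. Optimality of the initialization cancels the terms linear in this difference. By (9),
$$V_{i,m}(x_m)+\tfrac\lambda2s_i\sum_{t<m}|\xi_t|^2=\tfrac12\Lambda_i[x'_m,0]+\tfrac\lambda2s_i\sum_{t<m}|\xi'_t|^2\ge0. \tag{15}$$

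### Step 5. The decision

For $T\ge2m$, let
$$\phi_i=\sup\Big(V_{i,T-m}(x)-\tfrac\lambda2s_i\sum_t|\xi_t|^2\Big),$$
over mode-$i$ trajectories of $m$ moves, from any state $x$, that produce $y_{T-m},\dots,y_{T-1}$.

Such trajectories exist because $D_i$ is invertible. By (13) and (8), $\phi_1+\phi_2\le0$, so both suprema are finite. Each equals $\kappa_{i,T-m}$ plus a fixed quadratic form in $\hat x_{T-m}$ and the last $m$ outputs.

In mode $i$, the true trajectory is a candidate in the supremum. With (15), this gives
$$\phi_i\ge\sum_{k=m}^{T-m-1}\Delta_k-\tfrac\lambda2s_i\Big(\sum_{t<m}|\xi_t|^2+\sum_{t=T-m}^{T-1}|\xi_t|^2\Big).$$
Put $\theta=\lambda^{-2}$. Successive conditioning, (14) and Jensen's inequality yield
$$\mathbb Ee^{-\theta\phi_i/s_i}\le(1-1/\lambda)^{-mr_i}\,e^{-\theta(T-2m)\gamma_i/s_i}.$$
The threshold rule for $\theta\phi_i$ has error at most $Ce^{-\theta\gamma T}$. Taking $\lambda$ near 1 and $\gamma$ near $E_{12}$ proves part 1, once we know that $E_{12}$ is finite. This is shown next.

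## 5. Proof of Theorem 1: the worst-case input

We construct one output process that both modes can imitate at a relative entropy cost of about $E_{12}$ per step.

A *design* consists of nondegenerate centred Gaussian laws for a move $\tilde z^i$ of each mode, a matched move $\bar z$, and a vector $(a^1,a^2,e)\in\mathbb R^{n_1+n_2+l}$. Here $\bar z$ is a new variable, nondegenerate on the subspace of matched moves. We require
$$\operatorname{Cov}(\tilde x^i_+,\tilde y^i)=\operatorname{Cov}(\tilde x^i,0)+\operatorname{Cov}(a^i,e), \tag{16}$$
$$\operatorname{Cov}(\bar x_+^\perp)+\operatorname{Cov}(a^\perp)=\operatorname{Cov}(\bar x^\perp). \tag{17}$$
With $\Sigma_i=\operatorname{Cov}(\tilde\xi^i\mid\tilde x^i,\tilde d^i)$, its costs are
$$f_i=\tfrac12\big(\mathbb E|\bar\xi^i|^2+\mathbb E|\tilde\xi^i|^2-r_i-\log\det\Sigma_i\big)\ge0 .$$
The constraints are linear in the covariance matrices. The costs are convex, because the Schur complement $\Sigma_i$ is a concave, increasing function of $\operatorname{Cov}(\tilde z^i)$.

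**Lemma 5.** Designs exist. If $E_{12}<\infty$, then for every $\varepsilon>0$ some design has $f_1,f_2<E_{12}+\varepsilon$.

*Proof.* In a fixed mode, the matrices $\operatorname{Cov}(x_+)-\operatorname{Cov}(x)$ arising from nondegenerate $(x,d,w)$ form a convex cone. If it omitted a symmetric matrix, separation would give a symmetric $S\ne0$ with $S[x_+]\ge S[x]$ for all moves. Steering from $0$ to any $x$ and back forces $S[x]=0$, a contradiction.

Choose this difference to be $I$ for each $\tilde z^i$, and $-I$ for each component of $\bar z$, taking the two triples $(\bar x^i,\bar d^i,\bar w^i)$ independent. In each case take the output to be an independent standard normal vector, and solve for $v$. Take $(a,e)$ standard normal. This is a design.

Fix positive weights $s$, and let $p(s)=\inf(s_1f_1+s_2f_2)$ over designs. The affine constraints meet the open cone of positive definite covariances, so Lagrange multipliers exist. Call them $\Lambda_i$ for (16) and $\Pi$ for (17), with $\Pi\mathcal V=0$. Then $2p(s)$ is the infimum, over all positive definite covariances, of
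$$\sum_i\big(\mathbb EM_i[\tilde z^i]-s_ir_i-s_i\log\det\Sigma_i\big)+\mathbb EM_0[\bar z]+\mathbb E\Theta[a,e].$$
Since this infimum is finite, (L1)–(L3) hold. Otherwise we could add a large variance in a negative direction.

Now take $\tilde\xi^i$ independent of $(\tilde x^i,\tilde d^i)$, send all covariances except those of the $\tilde\xi^i$ to zero, and minimize over $\Sigma_i$. The result is $2(\gamma_1+\gamma_2)$. Hence $p(s)\le E_{12}$.

If no design had both costs below $E_{12}+\varepsilon$, separation in $\mathbb R^2$ would give nonnegative weights summing to one with $p(s)\ge E_{12}+\varepsilon$. As $f_i\ge0$, a small perturbation gives positive weights with $p(s)>E_{12}$, a contradiction. ∎

**Lemma 6.** Every design yields two linear Gaussian strategies against which every test has maximal error at least $\exp(-T\max_if_i-o(T))$.

*Proof.* **A reference process.** Draw $\hat x_0$ from the law of $\bar x$. At step $k$, draw $z'_k$ from the law of $\bar z$ conditioned on $\bar x^\perp=\hat x_k^\perp$. Then $h=\hat x_k-x'_k\in\mathcal V$, so
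$$\hat z_k=z'_k+(h,Fh,0)$$
is a matched move from $\hat x_k$. Write $\hat x_{k,+}$ and $\hat y_k$ for its successor and output. Draw an independent copy $(a_k,e_k)$ of $(a,e)$, and put
$$\hat x_{k+1}=\hat x_{k,+}+a_k,\qquad y_k=\hat y_k+e_k.$$
By (17), $\hat x_k^\perp$ always has the law of $\bar x^\perp$. Let $Q$ be the law of $y$.

**Realizing $Q$ in mode $i$.** We maintain $x_k=\hat x^i_k+\tilde x_k$, starting with an independent copy $\tilde x_0$ of $\tilde x^i$. At each step:

1. Form $\hat z_k$ as above. Draw $\tilde d_k$ given $\tilde x_k$ according to the design. Apply $d_k=\hat d_k^i+\tilde d_k$.
2. Draw $\tilde\xi_k$ given $(\tilde x_k,\tilde d_k)$ according to the design. Put $\xi_k=\hat\xi_k^i+\tilde\xi_k$.
3. Draw $(\tilde x_{k+1},a_k,e_k)$ from the product of the laws of $\tilde x^i$ and $(a,e)$, conditioned on $(\tilde x_{k+1}+a_k^i,e_k)$ being the successor and output of $\tilde z_k$.

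By (16) and induction, the triple in step 3 has that product law and is independent of all earlier reference variables. By linearity, (1) holds. Thus this construction, whose law we call $Q_i$, has output law $Q$.

**The strategy.** Replace step 2 by drawing an independent standard normal $\xi_k$ and setting $\tilde\xi_k=\xi_k-\hat\xi^i_k$. Keep all other Gaussian kernels. The resulting law $P_i$ is a finite-order, time-invariant linear Gaussian feedback strategy. Over $T$ steps,
$$\log\frac{dQ_i}{dP_i}=\frac12\sum_{k<T}\big(|\xi_k|^2-|\eta_k|^2-\log\det\Sigma_i\big), \tag{18}$$
where $\eta_k$ is the standardized innovation of the original step 2. Under $Q_i$, each step contributes mean $f_i$.

Under $Q_i$, the pair $(\tilde x_k,\hat x_k^\perp)$ is a stationary linear Gaussian chain with block triangular transition matrix. Both diagonal blocks satisfy a strict Lyapunov inequality. For the first, step 3 leaves $\tilde x_{k+1}$ a nondegenerate conditional covariance. For the second, use (17) and the nondegeneracy of $a$. The chain is therefore stable. By the ergodic theorem, (18) is $Tf_i+o(T)$ in $Q_i$-probability.

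For any test, $Q(\hat\imath\ne i)\ge\frac12$ for some $i$. Changing measure gives, for every $\varepsilon>0$,
$$P_i(\hat\imath\ne i)\ge\big(\tfrac12-o(1)\big)e^{-T(f_i+\varepsilon)}.\qquad∎$$

Lemma 6 and Section 4 show that $E_{12}\le\max_if_i<\infty$ for any design. Lemmas 5 and 6 now give part 2, and with part 1, the limit.

For part 3, a positive objective implies a positive trace sum, because $\log\det(I+X)\le\operatorname{tr}X$. Halving $(\Lambda,\Pi)$ makes the point feasible with both weights $\frac12$. Conversely, scale a solution with positive trace sum by a small positive number. It remains feasible and has positive objective. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

**The upper bound in (4).** For feasible $W$ we have $W_i[y]+s_i|\xi|^2\ge0$ in mode $i$. Condition on $u$, apply (7), and use the threshold rule with $\phi_i=\frac12W_i[y]$.

**The lower bound in (4).** Regard the whole record as one output of the stateless system $y=\Gamma_iu+(L_iL_i^\top)^{1/2}v$. Its program (2) has value $c_T$, since monotonicity allows $\Lambda_2=-\Lambda_1$.

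One step of the construction in Section 5 gives an output law $Q$ and centred Gaussian open-loop output laws $P_i$ with $\mathrm{KL}(Q\|P_i)\le c_T+\varepsilon$. By Jensen's inequality, their densities satisfy
$$h(t):=-\log\int p_1^{1-t}p_2^t\le c_T+\varepsilon\qquad(0\le t\le1).$$
Assume $P_1\ne P_2$, since otherwise the bound is immediate. Simultaneous diagonalization gives
$$h(t)=\tfrac12\sum_j\big(\log(1-t+t\lambda_j)-t\log\lambda_j\big)$$
for some $\lambda_j>0$. Let $t$ maximize $h$. Exchanging the modes if necessary, assume $t\le\frac12$.

Under the law proportional to $p_1^{1-t}p_2^t$, the statistic $\ell=\log(p_2/p_1)$ has mean zero and variance $\sigma^2=\frac12\sum_j a_j^2$, where $a_j=(\lambda_j-1)/(1-t+t\lambda_j)$. Also,
$$h(t)\ge h(t)-\tfrac12\big(h(0)+h(2t)\big)=-\tfrac14\sum_j\log(1-t^2a_j^2)\ge\tfrac12t^2\sigma^2.$$
A centred Gaussian quadratic form satisfies $\mathbb E\ell^4\le15\sigma^4$. Hölder's inequality gives $\mathbb E|\ell|\ge\sigma/\sqrt{15}$, and Cauchy–Schwarz then gives $\mathbb P(\ell>0)\ge1/60$. By Chebyshev's inequality, $\mathbb P(0<\ell\le11\sigma)\ge1/120$. Therefore
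$$\int\min(p_1,p_2)\ge e^{-h(t)}\,\mathbb E\big[e^{-t\ell};\ell>0\big]\ge\tfrac1{120}e^{-h(t)-16\sqrt{h(t)}}.$$
The maximal error of any test is at least half this integral. Let $\varepsilon\to0$.

**The formula (5).** Choose a grid $\omega_j=(\alpha+2\pi j)/T$ at distance at least $1/(CT)$ from the arguments of the unit-modulus eigenvalues of $A_1,A_2$. Complexifying does not change (3), because we can average $W$ with its conjugate.

Replace the free initial state by the condition $x_T=e^{\mathrm i\alpha}x_0$, which determines $x_0$ from $(d,\xi)$. Denote the resulting data by $q_i^\circ,L_i^\circ$. They are block diagonal in the Fourier basis of the grid. Averaging $W$ over blockwise phase changes shows that the new value of (3) is
$$g_s^\circ=\sum_jg_s(\omega_j).$$
The differences $q_i-q_i^\circ$ and $L_i-L_i^\circ$ have rank at most $n_i$. The forms $q_i,q_i^\circ$ have norm at most $\|D_i^{-1}\|^2$. The norms of $L_i,L_i^\circ$ are polynomial in $T$.

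We show that $|g_s-g_s^\circ|=O(\log T)$, uniformly in $s$. Let $W^\circ$ be optimal for $g_s^\circ$. Put $\bar q=s_1q_1+s_2q_2$ and $\mathcal U=\bigcap_i\ker(q_i-q_i^\circ)$. Let $p$ be a projection onto $\mathcal U$ along a $\bar q$-orthogonal complement, so that $\bar q[py]\le\bar q[y]$. On $\mathcal U$ we have $0\preceq W^\circ+s_1q_1\preceq\bar q$. Hence
$$W[y]=(W^\circ+s_1q_1)[py]-s_1q_1[y]$$
is feasible for $g_s$. It agrees with $W^\circ$ on $\mathcal U$, so their difference has bounded rank.

Multiply both forms by $1-1/T$. The corresponding matrices in (3) now have eigenvalues in $[1/T,T^C/s_i]$ and differ by bounded rank. By interlacing, the two objectives differ by $O(\log T)$. Concavity gives
$$g_s\ge(1-1/T)g_s^\circ-O(\log T).$$
Since $g_s^\circ=O(T\log T)$ and the argument is symmetric, the claim follows.

Finally, at a single frequency, the feasible forms are $W=-s_1q_1+\bar q^{1/2}X\bar q^{1/2}$ with $0\preceq X\preceq I$. So $g_s(\omega)$ is jointly continuous away from finitely many frequencies, namely the poles and the points where $\Gamma_i$ drops rank. Moreover,
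$$0\le g_s(\omega)\le\sum_ir_is_i\log\big(1+C\|L_i(\omega)\|^2(1-s_i)/s_i\big).$$
Thus it extends continuously by zero to the endpoint weights, and its singularities in $\omega$ are at most logarithmic, uniformly in $s$. The Riemann sums therefore converge uniformly in $s$. Together with (4), this proves (5). ∎

## 7. Proof of Theorem 3

The alternatives are clearly exclusive. For fixed $T$, each mode's set of output laws is convex and dominated by Lebesgue measure. The Kraft–Le Cam theorem (Kraft 1955) says that, for two such sets, their total variation distance equals
$$\sup_{0\le\psi\le1}\ \inf_{P_1,P_2}\big(\mathbb E_{P_1}\psi-\mathbb E_{P_2}\psi\big).$$
Suppose this is positive for some $T$. Apply a separating $\psi$ to consecutive blocks. Given the past, each block is again generated by a strategy of the same class. Azuma's inequality then gives (a).

Otherwise, for every $T$ we can couple two strategies so that their first $T$ outputs agree with probability at least $1-1/T$. We deduce (b).

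**Linear algebra on sequences.** List the scalar coordinates of $u=(x_0,d_0,d_1,\dots)$ in time order, and write the infinite output as $y=\Gamma_iu+L_i\xi$. These matrices are *row-finite*: each row has finitely many nonzero entries. Every row-finite $M$ has two properties.

* There is a row-finite $M^-$ with $MM^-M=M$. To obtain it, take a generalized inverse of $M^\top$ on finitely supported sequences and transpose.
* There is a lower triangular $p_M$, with rows in the row space of $M$, such that $Mp_M=M$. To obtain it, choose a basis $(\rho_t)_{t\in I}$ of the row space in which $\rho_t$ has last nonzero entry 1 at position $t$ and vanishes at the other positions of $I$. Let row $t$ of $p_M$ be $\rho_t$ for $t\in I$, and zero otherwise.

In particular, $I-p_M$ is a projection onto $\ker M$. Put $S_i=I-\Gamma_i\Gamma_i^-$. Then $\mathcal B=\ker S_1\cap\ker S_2$ is the space of noise-free outputs common to both modes.

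**Passing to a limit.** For $j\ne i$, the coupled strategies satisfy
$$S_j\Gamma_iu^i=S_j(y^i-y^j)+S_j(L_j\xi^j-L_i\xi^i).$$
As $T\to\infty$, each coordinate of the first term tends to zero in probability, and each coordinate of the second is tight.Replace $u^i$ by $p_Mu^i$, where $M=S_j\Gamma_i$. Lower triangularity preserves the class of the strategy. The output changes by an element of $\mathcal B$, and every coordinate of the new input is tight.

Take a subsequential weak limit in the product topology. The independence relations defining strategies survive weak limits. We obtain coupled strategies with $\alpha:=y^1-y^2\in\mathcal B$ almost surely.

**Masking the difference.** Let $b$ be a row-finite projection onto $\mathcal B$. Let $\beta$ be independent of everything, with independent coordinates $\beta_t\sim N(0,\sigma_t^2)$. Adding $\Gamma_i^-b\beta$ to $u^i$ preserves its class and adds $b\beta$ to its output. Since
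$$y^1+b\beta=y^2+b(\beta+\alpha),$$
the new output laws differ in total variation by at most $\sum_t\mathbb E\min(1,|\alpha_t|/\sigma_t)$. Choose the $\sigma_t$ so that this sum is below $\varepsilon$. ∎

## 8. Proof of Theorem 4

**Necessity.** Suppose a pair is neither distinguishable nor compatible. Choose a noise-free matched trajectory whose target difference $\delta_k$ satisfies $|\delta_k|\ge\eta>0$ infinitely often.

If $\zeta$ were estimable, there would be an $M$ making the limiting error probability less than $1/10$ under every strategy. By Theorem 3, couple two strategies whose entire outputs agree with probability greater than $9/10$. Let $X_k$ be their target difference. Form two more strategies by adding $\lambda$ times the chosen trajectory. Their outputs agree on the same event.

For large $k$, with positive probability the outputs agree and all four estimates are accurate to within $M$. Then $|X_k|\le2M$ and $|X_k+\lambda\delta_k|\le2M$. This is a contradiction when $\lambda\eta>4M$.

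**A bound for compatible pairs.** For a compatible pair, there is $\beta\in(0,1)$ such that every matched trajectory satisfies
$$|\zeta_k^1-\zeta_k^2|^2\le C\Big(\beta^k|x_0|^2+\sum_{t\le k+n}\beta^{k-t}|\xi_t|^2\Big). \tag{19}$$

To prove this, let $\mathcal W$ be the space of noise-free matched moves with successor in $\mathcal V$. As in (6), $(x_t,d_t)$ lies within $C|(\xi_t,\dots,\xi_{t+n})|$ of its projection onto $\mathcal W$. Write that projection as $(x'_t,Fx'_t+u_t)$, where $x'_t\in\mathcal V$ and $(0,u_t)\in\mathcal W$. We obtain a linear system on $\mathcal V$:
$$x'_{t+1}=\bar Ax'_t+\bar Gu_t+\epsilon_t,\qquad \zeta^1_t-\zeta^2_t=\bar Cx'_t+\bar Hu_t+\epsilon'_t .$$
Here $|\epsilon_t|\le C|(\xi_t,\dots,\xi_{t+n+1})|$ and $|\epsilon'_t|\le C|(\xi_t,\dots,\xi_{t+n})|$.

Without these error terms, every choice of $x'_0$ and $u$ gives a noise-free matched trajectory, so the output must tend to zero. Hence $\bar C\bar A^t\to0$, necessarily exponentially. Also, $\bar H$ and all $\bar C\bar A^t\bar G$ vanish. Otherwise the first nonzero one would let us choose the $u_t$ successively to keep the output away from zero. Variation of constants and Cauchy–Schwarz now give (19).

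**Sufficiency.** Use common $n$ and $\beta$ for all compatible pairs. At time $k$, test every distinguishable pair and retain the modes that lose no test. With probability tending to one, the true mode wins all its tests. It is then retained, and every retained mode is compatible with it.

Among retained modes and their trajectories reproducing $y_0,\dots,y_{k+n}$, minimize the discounted energy
$$\beta^k|x_0|^2+\sum_{t\le k+n}\beta^{k-t}|\xi_t|^2 .$$
Report the minimizer's $\zeta_k$, or zero if no mode is retained.

On the event above, the true trajectory is a candidate. By (19), the squared error is at most $2C$ times its discounted energy. The first term of that energy tends to zero almost surely. The second has expectation bounded independently of the strategy and of $k$. Markov's inequality completes the proof. ∎

## 9. Simultaneous estimation and switching

**Corollary 7.** Under the hypotheses of Theorem 1, suppose $E>0$.

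1. If the mode is fixed, the recursive estimate is almost surely correct from some time on, under every feedback strategy. If it selects from a bank of input and state filters, such as that of [YZF], the resulting estimates eventually coincide with those of the filter that knows the mode.
2. Let the mode $i_k$ switch on a common state space by any rule for which $\xi_k$ is independent of the history including $i_k$ and $d_k$. Apply the estimator to the last $\Delta$ outputs. Then, for every $k\ge\Delta-1$,
$$\mathbb P(\text{the mode is constant on the window and }\hat\imath_k\ne i_k)\le Ce^{-(E-\varepsilon)\Delta}.$$
No estimator achieves an exponent above $E$ uniformly over times, strategies and switching rules.

*Proof.* Part 1 is the Borel–Cantelli lemma. For part 2, condition on the history at the start of the window. Compare with a copy of the system that stays in the current mode and uses the same noise, with the same inputs until the first switch. Theorem 1(1) applies because it is uniform in the initial state. The lower bound follows from Theorem 1(2), using the first window and constant modes. ∎

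**Scope.** The lower bounds use the absence of size restrictions on inputs and initial states. Known bounds or a known probing input may make more pairs distinguishable. Theorem 4 concerns a fixed hidden mode, and I do not characterize state estimation under arbitrarily fast switching.

[YZF] S. Z. Yong, M. Zhu and E. Frazzoli, *Simultaneous Mode, Input and State Estimation for Switched Linear Stochastic Systems*, arXiv:1606.08323.
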